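\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\w}{\omega}
\newcommand{\diam}{\diamondsuit}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The implications between diamonds on $\omega_1$-trees}
\author{Claude}
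\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzm\'an and L\'opez-Callejas attached a guessing principle $\diam_T$ to each nonspecial tree $T$, and showed that $\diam$ is consistent with the failure of $\diam_T$ for some nonspecial Aronszajn tree. We determine all the patterns of these principles that can be forced on $\w_1$-trees. Every family $\cY$ of subsets of $\w_1$-trees generates a normal ideal on each $\w_1$-tree, and if diamond fails on the members of $\cY$, then it fails on the members of these ideals. Conversely, there is a proper forcing which preserves stationary subsets of $\w_1$-trees and makes diamond fail exactly there. In particular, one can force $\diam(E)$ for every stationary $E\subseteq\w_1$ together with $\neg\diam_T$ for every nonspecial Aronszajn tree $T$ of the ground model, without specializing any of them. We also characterize the pairs for which $\diam_T+\neg\diam_S$ can be forced, answering a question of the same authors.
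\end{abstract}

\maketitle

\section{Introduction}

Todorcevic's pressing down lemma for nonspecial trees \cite{To81} led Brodsky \cite{Br} to an ideal $NS^T$ of nonstationary subsets of a tree $T$ of height $\w_1$. Its members are the sets that carry a regressive map with special fibers. Guzm\'an and L\'opez-Callejas \cite{GL} used this ideal to define $\diam_T$. The principle asks for sets $D_t\subseteq t\down=\{s\mid s<t\}$ such that, for every $Z\subseteq T$, the equality $Z\cap t\down=D_t$ holds on a stationary subset of $T$.

For nonspecial $\w_1$-trees they proved that $\diam_T$ implies $\diam$, that the converse holds if $T$ is Suslin or has a cofinal branch, and that the principle is transferred along strictly increasing maps. Their separation theorem \cite[Theorem 6.1]{GL} says that $\diam$ is consistent with $\neg\diam_T$ for some nonspecial Aronszajn tree $T$. That tree is chosen to be nonstationary outside a set of levels $E$, and the forcing destroys $\diam(E)$. The separation thus rests on a phenomenon of $\w_1$ itself, found by Shelah \cite{Sh77}: diamond can hold on one stationary set and fail on another. This leaves open whether $\diam_T$ can fail when diamond holds on all stationary subsets of $\w_1$, and which trees can be separated from $\diam$. More generally, it is asked in \cite[Section 7]{GL} for conditions on $S$ and $T$ under which $\diam_T+\neg\diam_S$ can be forced.

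We solve these problems for all $\w_1$-trees. It is convenient to work with the local principles $\diam_T(X)$, in which the guessing has to take place inside $X\subseteq T$. Let $\cY$ be a family of subsets of $\w_1$-trees. Call a set of nodes \emph{$\cY$-controlled} if it has finitely many level-preserving maps into members of $\cY$ such that each of its comparable pairs is sent to a comparable pair by one of the maps. Write $X\preceq\cY$ if, on a club of levels, $X$ is covered by a diagonal union of $\cY$-controlled sets. If diamond fails on all members of $\cY$, then it fails on every $X\preceq\cY$ (Theorem \ref{zfc}). Our main result, Theorem \ref{main}, is that this is the only constraint. Over any model of $\mathsf{ZFC}$ and for any $\cY$, there is a proper forcing which preserves stationary subsets of $\w_1$-trees and forces
\[
\diam_T(X)\iff X\not\preceq\cY
\]
for all $\w_1$-trees $T$ and all $X\subseteq T$, including the new ones. The forcing adds no reals, except in the degenerate case where the right-hand side is always false.

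Taking for $\cY$ all the Aronszajn trees, we get a model of $\diam(E)$ for every stationary $E$ in which every nonspecial Aronszajn tree of the ground model, Suslin trees included, witnesses the separation theorem of \cite{GL} (Corollary \ref{allA}). Taking $\cY=\{S\}$, we find that $\diam_T+\neg\diam_S$ can be forced if and only if $T\not\preceq\{S\}$ (Corollary \ref{pairs}).

The forcing makes the members of $\cY$ nonstationary on generic sets of levels, using countable conditions with promises. Promises go back to Jensen (see \cite{DJ}) and Shelah \cite[Chapter V]{Sh}. Abraham and Shelah \cite{AS} used them to specialize some trees while others remain Suslin, and Schlindwein \cite{Sc} to obtain Suslin's Hypothesis with $\mathsf{GCH}$ and a nonspecial Aronszajn tree. Our way of preserving stationarity at limit stages is Shelah's \cite[Chapter IX, \S4]{Sh}. The additional difficulty here is that diamond sequences have to survive the iteration. For this we build lower bounds for the whole iteration directly, after showing that each new uncountable subtree of an old tree contains one that is described by a ground model tree and finitely many generic antichains. This step is in the spirit of the preservation of subtrees in \cite{KLMV} and of the frozen cones of \cite{CEM}. The iteration theorems of \cite{GL} are not used.

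Section 2 introduces the relation $\preceq$, and Section 3 proves the implications that hold in $\mathsf{ZFC}$. In Section 4 we state the main theorem and define the forcing, which is analyzed in Section 5. Section 6 finishes the proof and draws the consequences. Section 7 is a short complement on the other three questions of \cite{GL}, which involve trees with uncountable levels. Some problems are listed at the end.

\section{Preliminaries and the ideals generated by a family of trees}

An \emph{$\w_1$-tree} is a rooted tree of height $\w_1$ with countable levels. We do not assume that it is well-pruned or Hausdorff. A \emph{subtree} is a downward closed subset, so a subtree of an $\w_1$-tree is uncountable exactly when it meets every level. A node of a subtree $\Gamma$ is \emph{live} if it has uncountably many extensions in $\Gamma$. The live nodes form a subtree $\Gamma^\circ$, which is uncountable if $\Gamma$ is. We write $t\rs\alpha$ for the node $s\le t$ of height $\alpha$, and $S\otimes T$ for the levelwise product. A \emph{Lipschitz map} is a level-preserving strictly increasing map.

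A subset $X$ of a tree always comes with its ambient tree, where heights are computed. For $E\subseteq\w_1$, let $X\rs E=\{t\in X\mid\htt(t)\in E\}$.

A \emph{normal ideal} on an $\w_1$-tree $T$ is a possibly improper ideal that contains the antichains and is closed under countable unions and under the diagonal unions
\[
\nabla_{\xi<\w_1}A_\xi=\{t\in T\mid\exists\xi<\htt(t)\ (t\in A_\xi)\}.
\]
As for $\w_1$, the normal ideal generated by a family $\mathcal A$ that contains the antichains consists of the sets $X$ such that
\begin{equation}\label{gen}
X\rs C\subseteq\nabla_{\xi<\w_1}A_\xi\quad\text{for some club $C\subseteq\w_1$ and some }A_\xi\in\mathcal A.
\end{equation}
Since the levels are countable, Brodsky's $NS^T$ is the least normal ideal on $T$ (see \cite{Br} or \cite[Section 2]{GL}). Sets outside $NS^T$ are \emph{stationary}.

\begin{mydef}\label{controlled}
Let $\cY$ be a set of subsets of $\w_1$-trees and let $T$ be an $\w_1$-tree. A set $A\subseteq T$ is \emph{$\cY$-controlled} if there are $n<\w$, sets $Y_i\in\cY$ and level-preserving maps $h_i\colon A\to Y_i$ $(i<n)$ such that for all $x<y$ in $A$ there is $i<n$ with $h_i(x)<h_i(y)$. We write $X\preceq\cY$ if $X$ belongs to the normal ideal on $T$ generated by the $\cY$-controlled sets. We abbreviate $X\preceq\{Y\}$ to $X\preceq Y$.
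\end{mydef}

\begin{remark}\label{basic}
The case $n=0$ gives the antichains, so $X\preceq\emptyset$ means that $X\in NS^T$. By \eqref{gen}, the statement $X\preceq\cY$ persists to extensions that preserve $\w_1$. If $A\subseteq\w_1$ is $\cY$-controlled, then so is $T\rs A$, by composing with the height function. Hence $\w_1\preceq\cY$ implies $X\preceq\cY$ for every $X$.
\end{remark}

For Hausdorff trees, where a node of limit height is determined by its predecessors, a single map is enough. This will only be used to simplify the statement of Corollary \ref{pairs}.

\begin{proposition}\label{hausdorff}
If the ambient trees of the members of $\cY$ are Hausdorff, then requiring $n\le1$ in Definition \ref{controlled} does not change the relation $X\preceq\cY$.
\end{proposition}

\begin{proof}
Let $J$ be the normal ideal obtained with $n\le1$. Suppose that $h_i\colon A\to Y_i$ $(i<n)$ are level-preserving. Suppose also that each $y\in A$ has nodes $g_i(y)$ of height $\htt(y)$ such that every $x<y$ in $A$ satisfies $h_i(x)<g_i(y)$ for some $i<n$. We show that $A\in J$ by induction on $n$; the case $g_i=h_i$ gives the proposition. If $n=0$, then $A$ is an antichain.

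Assume the statement for $n$ maps and consider $h_0,\dots,h_n$. For $u$ in the ambient tree of $Y_n$, let $A_u=\{x\in A\mid u<h_n(x)\}$. Let $B_u$ consist of those $x\in A_u$ for which there are nodes $v_i$ $(i<n)$ of height $\htt(x)$ such that every $x'<x$ in $A_u$ satisfies $h_i(x')<v_i$ for some $i<n$. By induction $B_u\in J$. By normality, it suffices to deal with the set $A'$ of nodes of $A$ of limit height that lie in no $B_u$.

Let $x<y$ be in $A'$ and let $u<h_n(x)$. Since the nodes $g_i(y)\rs\htt(x)$ do not witness $x\in B_u$, there is $x'<x$ in $A_u$ with $h_i(x')\not<g_i(y)$ for all $i<n$. Then $u<h_n(x')<g_n(y)$. As $u$ was arbitrary and the tree is Hausdorff, $h_n(x)<g_n(y)$.

For $y\in A'$ choose $u(y)<h_n(y)$, with $u(y)\not<g_n(y)$ in case $h_n(y)\neq g_n(y)$. If $x<y$ are in $A'$ and $u(x)=u(y)$, then $u(y)<h_n(x)<g_n(y)$, and so $g_n(y)=h_n(y)$. Thus $h_n$ is strictly increasing on each fiber of $u$, and $A'\in J$ by normality.
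\end{proof}

The next proof is the ultrafilter argument of \cite{BMR}.

\begin{lemma}\label{aronszajn}
If $\cY$ consists of Aronszajn trees and $E\subseteq\w_1$ is stationary, then $E\not\preceq\cY$.
\end{lemma}

\begin{proof}
It is enough to see that every $\cY$-controlled $A\subseteq\w_1$ is countable. Otherwise fix a uniform ultrafilter on $A$. For each $\alpha\in A$ there is $i$ such that $h_i(\alpha)<h_i(\beta)$ for almost all $\beta$. One $i$ works for uncountably many $\alpha$, and the corresponding nodes $h_i(\alpha)$ form an uncountable chain.
\end{proof}

A model $M$ is \emph{suitable} if it is a countable elementary submodel of $\mathsf H(\theta)$, for a large regular $\theta$, and contains the trees, families and forcings under discussion. We always write $\delta=M\cap\w_1$.

\begin{mydef}
A node $y\in T_\delta$ is \emph{$(M,\cY)$-generic} if it lies in no $\cY$-controlled set that belongs to $M$. It is \emph{$M$-generic} if it lies in no antichain that belongs to $M$.
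\end{mydef}

By considering minimal elements, $y$ is $M$-generic if and only if every subset of $T$ in $M$ that contains $y$ contains a node below $y$. In that case every subtree in $M$ that includes $y\down$ contains $y$. The node $\delta$ of the tree $\w_1$ is always $M$-generic, and it is $(M,\cY)$-generic as soon as some $y\in T_\delta$ is. By \eqref{gen}, a set $X\in M$ with $X\preceq\cY$ has no $(M,\cY)$-generic node. The converse takes the following form.

\begin{lemma}\label{existsgeneric}
If $X\not\preceq\cY$, then there is a suitable $M$, containing any prescribed parameter, such that some $y\in X$ is $(M,\cY)$-generic.
\end{lemma}

\begin{proof}
Take a continuous $\in$-chain $(M_\nu\mid\nu<\w_1)$ of suitable models containing the parameter. List the controlled subsets of the ambient tree that appear in the chain as $(A_\xi\mid\xi<\w_1)$. For $\nu$ in some club $C$ we have $M_\nu\cap\w_1=\nu$, and all controlled sets in $M_\nu$ are listed before $\nu$. Any $y\in(X\rs C)\setminus\nabla_\xi A_\xi$ works with $M=M_{\htt(y)}$.
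\end{proof}

The following lemma is the link between the relation $\preceq$ and the forcing.

\begin{lemma}\label{avoid}
Let $y\in T_\delta$ be $(M,\cY)$-generic. Let $\Gamma\in M$ be a subtree of an $\w_1$-tree, and let $\pi\colon\Gamma\to T$ be a Lipschitz map in $M$ with $y\down\subseteq\pi[\Gamma]$. For $i<n$, let $Y_i\in\cY\cap M$ have ambient tree $S_i$, let $\pi_i\colon\Gamma\to S_i$ be a Lipschitz map in $M$, and let $s_i\in Y_i$ have height $\delta$. Then there is $w\in\Gamma^\circ$ such that $\pi(w)=y$ and $\pi_i(w)\ne s_i$ for all $i<n$.
\end{lemma}

\begin{proof}
Since $\pi[\Gamma]$ is a subtree in $M$, we have $y=\pi(v)$ for some $v\in\Gamma$. By elementarity all predecessors of $v$ are live. Hence $y\down\subseteq\pi[\Gamma^\circ]$, and therefore $y\in\pi[\Gamma^\circ]$.

Let $A$ be the set of $x\in\pi[\Gamma^\circ]$ of positive height for which there are $h_i(x)\in Y_i$ $(i<n)$ of height $\htt(x)$ such that
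\[
\forall w\in\Gamma^\circ\ \bigl(\pi(w)=x\implies\exists i<n\ (\pi_i(w)=h_i(x))\bigr).
\]
Then $A\in M$. Suppose that the lemma fails, so that $y\in A$. For $x\in A$ fix such nodes $h_i(x)$ and a node $w(x)\in\Gamma^\circ$ with $\pi(w(x))=x$. Fix also $u_i(x)<h_i(x)$, subject to the requirement that $u_i(x)\not<\pi_i(w(x))$ whenever $h_i(x)$ and $\pi_i(w(x))$ have different sets of predecessors. We take all these functions in $M$. The nodes $u_i(y)$ belong to $M$, and so does
\[
A'=\{x\in A\mid\forall i<n\ (u_i(x)=u_i(y))\}.
\]

Let $x<x'$ be in $A'$. The node $w(x')\rs\htt(x)$ is live and $\pi$ sends it to $x$, so $h_i(x)<\pi_i(w(x'))$ for some $i$. Then $u_i(x')=u_i(x)<\pi_i(w(x'))$. It follows that $h_i(x')$ and $\pi_i(w(x'))$ have the same predecessors, whence $h_i(x)<h_i(x')$. Thus $A'$ is a $\cY$-controlled set in $M$ containing $y$, a contradiction.
\end{proof}

\section{Diamonds on subsets of trees and their implications in $\mathsf{ZFC}$}

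\begin{mydef}
For $X\subseteq T$, the principle $\diam_T(X)$ asserts that there are $D_t\subseteq t\down$ $(t\in X)$ such that $\{t\in X\mid Z\cap t\down=D_t\}\notin NS^T$ for every $Z\subseteq T$. We then say that \emph{diamond holds on $X$}.
\end{mydef}

Thus $\diam_T(T)$ is the principle $\diam_T$ of \cite{GL}, and $\diam_{\w_1}(E)$ is Jensen's $\diam(E)$. Diamond fails on every nonstationary set.

A \emph{candidate} is a sequence $\vec D=(D_\alpha\mid\alpha<\w_1)$ with $D_\alpha\subseteq\alpha$. For $Z\subseteq\w_1$ let $E(\vec D,Z)=\{\alpha\mid Z\cap\alpha=D_\alpha\}$. The candidate \emph{guesses on $X$} if $X\rs E(\vec D,Z)$ is stationary for every $Z\subseteq\w_1$.

Fix a bijection $\langle\cdot,\cdot\rangle\colon\w_1^2\to\w_1$, and let $C_0$ be the club of infinite $\alpha$ for which it maps $\alpha\times\alpha$ onto $\alpha$. Put $(Z)_\xi=\{\eta\mid\langle\xi,\eta\rangle\in Z\}$. Then $(Z\cap\alpha)_\xi=(Z)_\xi\cap\alpha$ whenever $\xi<\alpha\in C_0$. The two proofs in this section use the coding from Kunen's theorem that $\diam^-$ implies $\diam$ (see \cite{Ku}).

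\begin{lemma}\label{levelwise}
If $T$ is an $\w_1$-tree and $X\subseteq T$, then $\diam_T(X)$ holds if and only if some candidate guesses on $X$. In particular, $\diam_T(X)$ implies $\diam$.
\end{lemma}

\begin{proof}
Suppose that $\vec D$ guesses on $X$, and fix a bijection $b\colon T\to\w_1$. Since $b[T_{<\alpha}]=\alpha$ on a club, the sets $b^{-1}[D_{\htt(t)}]\cap t\down$ witness $\diam_T(X)$.

Conversely, let $(D_t\mid t\in X)$ witness $\diam_T(X)$. Choose $A^n_\alpha\subseteq\alpha$ $(n<\w)$ that include in their list all the sets $\{\htt(s)\mid s\in D_t\}$ with $t\in X\cap T_\alpha$. Suppose that for each $n$ some $Z_n$ shows that the candidate $\vec D^n=((A^n_\alpha)_n\cap\alpha\mid\alpha<\w_1)$ does not guess on $X$. Take $Z$ with $(Z)_n=Z_n$ for all $n$. If $t\in X$ has height $\alpha\in C_0$ and $D_t=(T\rs Z)\cap t\down$, then $Z\cap\alpha=A^n_\alpha$ for some $n$, and so $\alpha\in E(\vec D^n,Z_n)$. Hence $T\rs Z$ is guessed only on a nonstationary set, a contradiction.
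\end{proof}

\begin{theorem}\label{zfc}
If $X\preceq\cY$ and diamond fails on every member of $\cY$, then it fails on $X$.
\end{theorem}

\begin{proof}
The case $\cY=\emptyset$ is clear, so by \eqref{gen} we may assume that $\cY=\{Y^\xi\mid\xi<\w_1\}$. Let $\vec D$ be a candidate. For each $\xi$ choose $Z_\xi$ showing that $((D_\alpha)_\xi\cap\alpha\mid\alpha<\w_1)$ does not guess on $Y^\xi$. Take $Z$ with $(Z)_\xi=Z_\xi$ for all $\xi$, and let $E=E(\vec D,Z)$. If $\xi<\alpha\in E\cap C_0$, then $Z_\xi\cap\alpha=(D_\alpha)_\xi$. Therefore $Y\rs E$ is nonstationary for all $Y\in\cY$.

To see that $X\rs E$ is nonstationary, it suffices by normality to show this for $A\rs E$, where $A$ is controlled by maps $h_i\colon A\to Y_i$ $(i<n)$. There are a club $C$ and functions $\varphi_i\colon Y_i\rs(E\cap C)\to\w_1$ with $\varphi_i(s)<\htt(s)$ whose fibers are antichains. On $A\rs(E\cap C)$, the fibers of
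\[
x\mapsto(\varphi_i(h_i(x))\mid i<n)\in\htt(x)^n
\]
are antichains too. Coding tuples by ordinals on a club, we conclude that $A\rs E$ is nonstationary. So $\vec D$ does not guess on $X$.
\end{proof}

\section{Diamond can fail exactly where it has to}

The next three sections prove that Theorem \ref{zfc} cannot be improved. As usual, $\cc=2^{\aleph_0}$.

\begin{theorem}\label{main}
Let $\cY$ be any set of subsets of $\w_1$-trees. There is a proper forcing $\bP$ with the $\cc^+$-chain condition such that:
\begin{enumerate}
\item every stationary subset of an $\w_1$-tree remains stationary in $V^{\bP}$;
\item in $V^{\bP}$, for every $\w_1$-tree $T$ and every $X\subseteq T$, $\diam_T(X)$ holds if and only if $X\not\preceq\cY$;
\item for $T$ and $X$ in $V$, the statement $X\preceq\cY$ has the same truth value in $V$ and in $V^{\bP}$.
\end{enumerate}
If $\w_1\not\preceq\cY$, then $\bP$ is also $\w$-distributive.
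\end{theorem}

In particular, all cofinalities are preserved if $\mathsf{CH}$ holds. The proof has four steps.
\begin{enumerate}[label=(\roman*)]
\item We define a forcing that prevents a given candidate from guessing on a given $Y\in\cY$ and adds a new candidate (Definition \ref{forcing}).
\item We give a method for building lower bounds in countable support iterations of such forcings (Lemmas \ref{moves} and \ref{bound}).
\item We deduce that these iterations preserve stationary subsets of trees, and that they add no reals if $\w_1\not\preceq\cY$ (Theorems \ref{preserve} and \ref{tame}).
\item We show that the first candidate added by the iteration guesses on every ground model set $X\not\preceq\cY$ (Theorem \ref{guess}).
\end{enumerate}

Let $S$ be an $\w_1$-tree and $f$ a partial function from $S$ to $\w_1$, whose values we call \emph{colors}. A pair $(\xi,s)$ is \emph{$f$-free} if there is no $t\le s$ with $f(t)=\xi$. A \emph{promise} is a pair $(\bar\xi,B)$ where, for some $n\geq1$, $\bar\xi\in\w_1^n$ and $B$ is an uncountable subtree of $S^{\otimes n}$. A member $\bar s$ of $B$ is \emph{$f$-free} if all the pairs $(\xi_i,s_i)$ are. The $f$-free members form a subtree of $B$, and $f$ \emph{keeps} the promise if this subtree is uncountable.

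\begin{mydef}\label{forcing}
Let $Y\subseteq S$ and let $\vec D$ be a candidate. The conditions of $\bQ(Y,\vec D)$ are the tuples $q=(\alpha,a,e,f,\Psi)$ such that:
\begin{enumerate}
\item $\alpha<\w_1$, $a\subseteq\alpha$, and $e=(e_\nu\mid\nu\le\alpha)$ with $e_\nu\subseteq\nu$;
\item $f$ is a partial function from $S_{\le\alpha}$ to $\w_1$, $f(s)<\htt(s)$ for $s\in\dom(f)$, and the fibers of $f$ are antichains;
\item\label{cover} if $\nu\le\alpha$ is a limit ordinal and $a\cap\nu=D_\nu$, then $Y\cap S_\nu\subseteq\dom(f)$;
\item $\Psi$ is a countable set of promises, all kept by $f$.
\end{enumerate}
We call $(\alpha,a,e,f)$ the \emph{stem} of $q$, and $\alpha$ its \emph{height}. We put $q'\le q$ if $\alpha'\ge\alpha$, $a'\cap\alpha=a$, $e'\supseteq e$, $f'\rs S_{\le\alpha}=f$ and $\Psi'\supseteq\Psi$.
\end{mydef}

A condition can be extended to any greater height $\alpha'$ without changing $f$ or $\Psi$. Indeed, choose $a'$ so that it differs on $[\alpha,\alpha+\w)$ from each of the countably many $D_\nu$ with $\nu\in(\alpha,\alpha']$ a limit. Consequently, the stems in a generic filter add up to a set $Z\subseteq\w_1$, a candidate $\vec e$ and a partial function $F$ from $S$ to $\w_1$.

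\begin{remark}\label{generic}
By \eqref{cover}, all nodes of limit height in $Y\rs E(\vec D,Z)$ belong to $\nabla_\xi F^{-1}\{\xi\}$. So, once we know that $\w_1$ is preserved, $\vec D$ does not guess on $Y$ in the extension or in any later one. Also, every promise that appears in the generic filter has an $F$-free member on each level $\varepsilon$, because it is kept by a condition in the filter of height at least $\varepsilon$.
\end{remark}

A \emph{$\cY$-iteration} is a countable support iteration $\bP_\gamma=\langle\bP_\beta,\dot\bQ_\beta\mid\beta<\gamma\rangle$ with $\dot\bQ_\beta=\bQ(Y_\beta,\dot{\vec D}^\beta)$, where $(Y_\beta\mid\beta<\gamma)$ is a ground model sequence of members of $\cY$ and $\dot{\vec D}^\beta$ is a $\bP_\beta$-name for a candidate. We write $S^\beta$ for the ambient tree of $Y_\beta$, and $\vec e^{\,\beta}$, $F_\beta$ for the objects added at stage $\beta$. Theorem \ref{preserve} will show that $\w_1$ is preserved throughout.

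For the rest of this section, fix a $\cY$-iteration $\bP_\gamma$ such that \emph{$\bP_\beta$ is $\w$-distributive for every $\beta<\gamma$}. All stems then belong to $V$. A condition $p$ is \emph{settled at $\beta$} if $p\rs\beta$ decides the stem of $p(\beta)$, in which case $\alpha^p_\beta$ and $f^p_\beta$ denote the height and the function of that stem. Every condition has an extension that is settled at each member of a given finite set: decide the stems one at a time, from the largest coordinate to the smallest.

\begin{mydef}
A \emph{test of height $\alpha$} is a finite sequence $c$ of \emph{entries} $(\beta,\xi,s)$, where $\beta<\gamma$, $\xi<\w_1$ and $s\in S^\beta$ has height $\alpha$. We call $\beta$ the \emph{coordinate} of the entry. The \emph{type} of $c$ is the sequence of its pairs $(\beta,\xi)$.
\begin{enumerate}
\item A condition $p$ \emph{admits} $c$ if, for every entry $(\beta,\xi,s)$ of $c$, $p$ is settled at $\beta$, $\alpha^p_\beta\le\alpha$, and $(\xi,s)$ is $f^p_\beta$-free.
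\item In the extension, an entry $(\beta,\xi,s)$ \emph{survives} if $(\xi,s)$ is $F_\beta$-free. A test survives if all its entries do.
\end{enumerate}
The tests of type $\tau$, ordered coordinatewise, form an $\w_1$-tree $K_\tau$. The height is regarded as part of a test, so the empty type gives a copy of $\w_1$. A subtree of $K_\tau$ \emph{holds} if it has a surviving member on every level.
\end{mydef}

\begin{remark}\label{admit}
If $p$ admits $c$, then it admits every test above $c$. It also admits $c\rs\varepsilon$ when $\varepsilon$ is at least the heights of the stems involved. If $p$ is settled at the coordinates of $\tau$ and forces that $\Delta\subseteq K_\tau$ holds, then $p$ admits members of $\Delta$ of all large enough heights, since it forces $f^p_\beta\subseteq F_\beta$.
\end{remark}

A \emph{guard with root $c$} is an uncountable ground model subtree $\Delta$ of some $K_\tau$ whose members are all comparable with the test $c$. A guard acts as a promise made at several coordinates at once, and it can be split into ordinary promises as follows. Let $\dot\Delta^\beta$ be the $\bP_\beta$-name for the subtree of those members of $\Delta$ all of whose entries with coordinate below $\beta$ survive. If $\beta$ is a coordinate of $\tau$, let $\dot\psi_\beta(\Delta)$ name the pair $(\bar\xi,B)$, where $\bar\xi$ lists the colors of the entries with coordinate $\beta$, and $B$ is the projection of $\dot\Delta^\beta$ to the nodes of those entries.

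\begin{lemma}\label{guard}
Let $\Delta$ be a guard with root $c$.
\begin{enumerate}
\item Let $\beta$ be a coordinate of $c$, and let $r\in\bP_\beta$ force that $\dot\Delta^\beta$ meets every level. Then $r$ forces that $\dot\psi_\beta(\Delta)$ is a promise, and that it is kept by the function of any stem of height at most $\htt(c)$ for which the entries of $c$ with coordinate $\beta$ are free. If $r$ forces that $\dot q\in\dot\bQ_\beta$ contains this promise, then $(r,\dot q)$ forces that $\dot\Delta^{\beta+1}$ meets every level.
\item If $p$ admits $c$, then some extension of $p$ forces that $\Delta$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\dot\Delta^\beta$ of height at least $\htt(c)$ extend $c$, so their projections are free for such a stem. This and Remark \ref{generic} give (1). For (2), go through the coordinates $\beta$ of $c$ in increasing order and use (1) to add $\dot\psi_\beta(\Delta)$ to $p(\beta)$.
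\end{proof}

\begin{lemma}\label{dense}
Let $M$ be suitable, and let $p\in M$ admit a test $c$ of height $\delta$ whose type is in $M$. Let $O\in M$ be open and dense below $p$, and let $u\subseteq M\cap\gamma$ be finite. Then there is $q\le p$ in $O\cap M$ that admits $c$ and is settled at every member of $u$.
\end{lemma}

\begin{proof}
Choose $\alpha<\delta$ such that $p$ admits $c\rs\alpha$. Let $\Delta$ consist of the tests comparable with $c\rs\alpha$ that are admitted by no $q\le p$ which lies in $O$ and is settled on $u$. This is a subtree, and it belongs to $M$. Suppose that the lemma fails. By elementarity and Remark \ref{admit}, $c\rs\varepsilon\in\Delta$ for all $\varepsilon<\delta$. Hence $\Delta$ is uncountable, so it is a guard with root $c\rs\alpha$. Take $q\le p$ forcing that $\Delta$ holds. We may assume that $q\in O$ and that $q$ is settled on $u$ and at the coordinates of $c$. Then $q$ admits a member of $\Delta$, which is absurd.
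\end{proof}

We next use guards to put nodes into generic subtrees. Let $T\in V$ be an $\w_1$-tree and let $\Gamma\in V$ be a subtree of $K_\tau\otimes T$. For $(d,w)\in\Gamma^\circ$, let $\Delta_\Gamma(d,w)$ be the set of first components of the members of $\Gamma$ comparable with $(d,w)$. It is a guard with root $d$.

\begin{mydef}
Let $\dot B$ be a $\bP_\gamma$-name for a subtree of $T$. We say that $\Gamma$ is \emph{safe for $\dot B$ below $p$} if, for every $(d,w)\in\Gamma^\circ$,
\[
p\Vdash\text{``if $\Delta_\Gamma(d,w)$ holds, then $w\in\dot B$''}.
\]
The condition $p$ \emph{captures} $\dot B$ if, for some $\tau$ and some such $\Gamma$, it also forces that the tree of first components of $\Gamma$ holds.
\end{mydef}

Both notions pass to extensions of $p$. For a condition $p$ and a test $c$ of type $\tau$, let $\Gamma(p,c,\dot B)$ be the set of $(d,w)\in K_\tau\otimes T$ such that $d$ is comparable with $c$, and no $q\le p$ that admits $d$ forces $w\notin\dot B$. By Remark \ref{admit}, this is a subtree.

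\begin{lemma}\label{safe}
The tree $\Gamma=\Gamma(p,c,\dot B)$ is safe for $\dot B$ below $p$. If it is uncountable and $p$ admits $c$, then some extension of $p$ captures $\dot B$.
\end{lemma}

\begin{proof}
Let $(d,w)\in\Gamma^\circ$, and suppose that $q\le p$ forces both that $\Delta_\Gamma(d,w)$ holds and that $w\notin\dot B$. We may assume that $q$ is settled at the coordinates of $c$. Then $q$ admits $d'$ for some $(d',w')\in\Gamma$ above $(d,w)$. But $q$ forces $w'\notin\dot B$, contrary to the definition of $\Gamma$. For the second assertion, the first components of $\Gamma$ form a guard with root $c$, and Lemma \ref{guard}(2) applies.
\end{proof}

\begin{lemma}\label{dichotomy}
Let $M,p,c$ be as in Lemma \ref{dense}, let $\dot B\in M$, and let $w\in T_\delta$. Fix $\alpha<\delta$ such that $p$ admits $c\rs\alpha$. Then one of the following holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
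\item some $q\le p$ in $M$ admits $c$ and forces $w\rs\varepsilon\notin\dot B$ for some $\varepsilon<\delta$;
\item the tree $\Gamma(p,c\rs\alpha,\dot B)\in M$ contains $(c\rs\varepsilon,w\rs\varepsilon)$ for all $\varepsilon<\delta$, and so it is uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(c\rs\varepsilon,w\rs\varepsilon)$ is not in the tree, then this has a witness $q\in M$. Since $q$ admits $c\rs\varepsilon$, it admits $c$.
\end{proof}

\section{Lower bounds and the preservation theorems}

Call a $\cY$-iteration \emph{tame} if it is $\w$-distributive and, whenever $\dot B$ names a subtree of a ground model $\w_1$-tree and $p$ forces that $\dot B$ is uncountable, some extension of $p$ captures $\dot B$. The trivial iteration $\bP_0$ is tame: use the empty type and $\Gamma=\{(\htt(w),w)\mid w\in B\}$.

Through Lemma \ref{bound}, we fix a $\cY$-iteration $\bP_\gamma$ with $\gamma>0$ such that $\bP_\beta$ is tame for all $\beta<\gamma$. We also fix a suitable $M$.

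\begin{mydef}
A \emph{position} consists of the following.
\begin{enumerate}
\item A condition $p\in\bP_\gamma\cap M$ and a test $c$ of height $\delta$, with type in $M$, that $p$ admits.
\item A division of the set of entries of $c$ into \emph{marked} and \emph{unmarked} ones. Each marked entry $(\beta,\xi,s)$ has $s\in Y_\beta$, and distinct marked entries do not share both $\beta$ and $s$.
\item A finite set $\cG$ of guards whose roots have height $\delta$ and consist of unmarked entries of $c$. These guards need not belong to $M$.
\end{enumerate}
A position is \emph{extended} by strengthening $p$ and adding entries and guards, with no change in the status of old entries. A node of height $\delta$ of a tree in $M$ is \emph{usable} at a position if it is $(M,\cY)$-generic, or if it is $M$-generic and there are no marked entries.
\end{mydef}

In the lower bound that we are going to build, a marked entry $(\beta,\xi,s)$ will give $s$ the color $\xi$ at coordinate $\beta$, while unmarked entries will stay free. To keep these two purposes apart we use Lemma \ref{avoid} in the following way. Suppose that the members of a tree $\Gamma\in M$ have finitely many components lying in trees $S^\beta$. For each marked entry $(\beta,\xi,s)$ and each component with coordinate $\beta$, we take the projection to that component as one of the $\pi_i$, with $s_i=s$. If there are no marked entries, then $n=0$, and the lemma applies with the empty family in place of $\cY$. Thus, over a usable node, Lemma \ref{avoid} gives a live member of $\Gamma$ that \emph{avoids the marked entries}.

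\begin{lemma}\label{moves}
Each of the following can be arranged by extending a given position. We write $p$ for the old condition and $p'$ for the new one. Only \textup{(b)} adds a marked entry.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given an open dense $O\in M$ and $\beta\in M\cap\gamma$: the condition $p'$ is in $O$ and is settled at $\beta$.
\item Given $\beta\in M\cap\gamma$ and $s\in Y_\beta$ of height $\delta$: some entry $(\beta,\xi,s)$ is marked.
\item Suppose that $\delta$ is usable, $\beta\in M\cap\gamma$, $\dot\psi\in M$, and $p\rs\beta$ forces that $\dot\psi$ is one of the promises of $p(\beta)$. Then the new position has a guard $\Delta$ with all coordinates below $\beta$, and unmarked entries $(\beta,\xi_i,z_i)$ $(i<n)$, such that
\[
p'\rs\beta\Vdash\text{``if $\Delta$ holds, then $\dot\psi=(\bar\xi,B)$ for some $B$ with $\bar z\in B^\circ$''}.
\]
\item Given a usable $y\in T_\delta$ and a name $\dot A\in M$ for an antichain of $T$: the condition $p'$ forces that if all guards of the new position hold, then $y\notin\dot A$.
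\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{dense}. For (b), assume that there is no such entry yet. By (a) we may take $p$ settled at $\beta$. Choose $\xi<\delta$ above $\alpha^p_\beta$ and above all colors in $c$. Then $(\xi,s)$ is $f^p_\beta$-free, and we add $(\beta,\xi,s)$ as a marked entry.

(c) Again we may take $p$ settled at $\beta$. Let $f=f^p_\beta$, and let $c^-$ consist of the entries of $c$ with coordinate below $\beta$. We apply Lemma \ref{dense} three times in $\bP_\beta$, to get $r\le p\rs\beta$ in $M$ that admits $c^-$ and has the following properties. First, $r$ decides the first component of $\dot\psi$ to be some $\bar\xi\in\w_1^n$. Let $\dot B\in M$ name a subtree of $(S^\beta)^{\otimes n}$ which, below the condition obtained so far, is the live part of the tree of $f$-free members of $\dot\psi$. That condition forces $\dot B$ to be uncountable. Second, using that $\bP_\beta$ is tame, $r$ captures $\dot B$, with a witness $\Gamma\subseteq K_\tau\otimes(S^\beta)^{\otimes n}$ in $M$. Third, $r$ is settled at the coordinates of $\tau$.

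Let $\Gamma'\in M$ be the downward closure of $\{(d,\bar z)\in\Gamma\mid r\text{ admits }d\}$. It is uncountable by Remark \ref{admit}. Apply Lemma \ref{avoid} to the height function $\Gamma'\to\w_1$ and the node $\delta$. We get a live $(d,\bar z)\in\Gamma'$ of height $\delta$ that avoids the marked entries, where the components of $\bar z$ are given coordinate $\beta$. Since $r$ admits a test extending $d$, and its stems at the coordinates of $\tau$ have height below $\delta$, it admits $d$.

Put $\Delta=\Delta_\Gamma(d,\bar z)$. Then $r$ forces that $\bar z\in\dot B$ if $\Delta$ holds. Some extension of $r$ forces that $\Delta$ holds, by Lemma \ref{guard}(2), so each $(\xi_i,z_i)$ is in fact $f$-free. Let $p'$ agree with $r$ below $\beta$ and with $p$ from $\beta$ on. It admits $c$, $d$ and the test formed by the entries $(\beta,\xi_i,z_i)$. Add the latter entries and those of $d$, all unmarked, and add the guard $\Delta$.

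(d) Let $\dot B\in M$ name the subtree $\{t\in T\mid\forall t'\le t\ (t'\notin\dot A)\}$, and apply Lemma \ref{dichotomy} with $w=y$. In case (A) take $p'=q$. It forces that $\dot A$ contains a node below $y$, and hence that $y\notin\dot A$. In case (B) apply Lemma \ref{avoid} to $\Gamma=\Gamma(p,c\rs\alpha,\dot B)$ and its projection to $T$. We get $(d,y)\in\Gamma^\circ$ that avoids the marked entries. As $d$ extends $c\rs\alpha$, it is admitted by $p$. Keep $p$, add the entries of $d$ as unmarked entries, and add the guard $\Delta_\Gamma(d,y)$. By Lemma \ref{safe}, $p$ forces that if this guard holds, then $y\in\dot B$, and so $y\notin\dot A$.
\end{proof}

Consider an $\w$-sequence of positions, each extending the previous one, with conditions $p_k$. We call it \emph{complete} if:
\begin{itemize}
\item every open dense set in $M$ contains some $p_k$;
\item for every $\beta\in M\cap\gamma$, infinitely many $p_k$ are settled at $\beta$;
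\item whenever $\beta,\dot\psi\in M$ and some $p_k\rs\beta$ forces that $\dot\psi$ is a promise of $p_k(\beta)$, the conclusion of Lemma \ref{moves}(c) holds at some position of the sequence.
\end{itemize}
These are countably many tasks, so complete sequences can be built by Lemma \ref{moves} as long as $\delta$ remains usable. Countably many other extensions can be interleaved. In a complete sequence, the stems decided at $\beta\in M\cap\gamma$ form a chain whose heights are cofinal in $\delta$. We denote its union by $(\delta,a_\beta,e^\beta,f_\beta)$, where $e^\beta$ and $f_\beta$ are so far defined only below level $\delta$.

\begin{lemma}\label{bound}
Suppose that a complete sequence satisfies one of the following:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item for all $\beta\in M\cap\gamma$ and $s\in Y_\beta$ of height $\delta$, some entry $(\beta,\xi,s)$ is marked in the sequence;
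\item $\gamma=1$ and $a_0\ne D^0_\delta$.
\end{enumerate}
Then for every $z\subseteq\delta$ there is a lower bound $r$ of the $p_k$ which is settled at every coordinate, and which forces that $e^0_\delta=z$ and that all guards of the sequence hold.
\end{lemma}

\begin{proof}
Let $r$ be trivial outside $M\cap\gamma$, as all the $p_k$ are. For $\beta\in M\cap\gamma$, extend $f_\beta$ to $f^+_\beta$ by putting $f^+_\beta(s)=\xi$ for each marked entry $(\beta,\xi,s)$. Let $r(\beta)$ have stem $(\delta,a_\beta,e^\beta{}^\frown\langle z\rangle,f^+_\beta)$. Its promises are those of the $p_k(\beta)$, together with $\dot\psi_\beta(\Delta)$ for each guard $\Delta$ of the sequence that has $\beta$ as a coordinate.

If $(\beta,\xi,s)$ is an entry of the sequence, then $(\xi,s)$ is $f_\beta$-free, because all later conditions admit it. Therefore the fibers of $f^+_\beta$ are antichains, and every unmarked entry with coordinate $\beta$ is $f^+_\beta$-free. The new colors are below $\delta$, since types belong to $M$.

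We show by induction on $\beta\le\gamma$ that $r\rs\beta$ is a condition below every $p_k\rs\beta$, and that it forces $\dot\Delta^\beta$ to meet every level for each guard $\Delta$ of the sequence. A guard has finitely many coordinates, so only the step from $\beta\in M\cap\gamma$ to $\beta+1$ needs an argument.

Clause \eqref{cover} of Definition \ref{forcing} is inherited from the $p_k(\beta)$ for $\nu<\delta$, and it holds at $\delta$ by (I) or (II). The promises $\dot\psi_\beta(\Delta)$ are kept by Lemma \ref{guard}(1), since roots consist of unmarked entries.

For the remaining promises, let $G$ be $\bP_\beta$-generic with $r\rs\beta\in G$, and let $\psi=(\bar\xi,B)$ be a promise of $p_k(\beta)$. The set of these promises is countable and belongs to $M[G]$, so $\psi$ has a name $\dot\psi\in M$. The conditions $p_l\rs\beta$ meet all open dense subsets of $\bP_\beta$ in $M$. Hence some $p_l\rs\beta$ with $l\geq k$ forces that $\dot\psi$ is a promise of $p_k(\beta)$, and so of $p_l(\beta)$. Let $\Delta$ and $\bar z$ be given by completeness. All coordinates of $\Delta$ are below $\beta$, so $\Delta$ holds in $V[G]$ by the induction hypothesis. Thus $\bar z\in B^\circ$. The tuple $\bar z$ is $f^+_\beta$-free, and $f^+_\beta$ colors nothing above level $\delta$. So the uncountably many extensions of $\bar z$ in $B$ are free, and $\psi$ is kept.

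This shows that $r\rs(\beta+1)$ is a condition below each $p_k\rs(\beta+1)$. The assertion about guards follows from Lemma \ref{guard}(1).
\end{proof}

The lower bound lies in every open dense set in $M$, so it is $(M,\bP_\gamma)$-generic. We first exploit alternative (II), which needs no assumption on $\cY$.

\begin{lemma}\label{onestep}
Let $\bQ=\bQ(Y,\vec D)$, let $M$ be suitable, and let $y\in T_\delta$ be $M$-generic. Every $p\in\bQ\cap M$ has an $(M,\bQ)$-generic extension that forces $y$ to be $M[\dot G]$-generic. In particular, $\bQ$ is proper.
\end{lemma}

\begin{proof}
View $\bQ$ as an iteration of length $1$. If $p$ has height $\alpha$, extend it inside $M$ to height $\alpha+1$, putting $\alpha$ into $a$ exactly when $\alpha\notin D_\delta$. Starting from this condition and the empty test, build a complete sequence with no marked entries, applying Lemma \ref{moves}(d) to $y$ and to every name in $M$ for an antichain of $T$. Lemma \ref{bound} gives the required condition. Properness is the case $T=\w_1$.
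\end{proof}

The passage to iterations is Shelah's argument for $(T,S)$-preserving forcings \cite[Chapter IX, \S4]{Sh}. We recall it in the form that we need.

\begin{theorem}\label{preserve}
Every $\cY$-iteration is proper and preserves stationary subsets of $\w_1$-trees.
\end{theorem}

\begin{proof}
Let $M$ be suitable and let $y\in T_\delta$ be $M$-generic. For $\beta\in M$, call $q\in\bP_\beta$ \emph{good} if it is $(M,\bP_\beta)$-generic and forces that $y$ is $M[\dot G_\beta]$-generic.

\begin{claim}
Let $\beta\le\gamma$ be stages in $M$. Suppose that $q\in\bP_\beta$ is good and forces that $\dot p\in\bP_\gamma\cap M$ and $\dot p\rs\beta\in\dot G_\beta$. Then there is a good $q'\in\bP_\gamma$ with $q'\rs\beta=q$ that forces $\dot p\in\dot G_\gamma$.
\end{claim}

\begin{proof}[Proof of the Claim]
We follow the induction on $\gamma$ that proves the preservation of properness \cite[Chapter III, \S3]{Sh}. The successor step is Lemma \ref{onestep}, applied in the intermediate extension.

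For limit $\gamma>\beta$, fix $\beta=\beta_0<\beta_1<\cdots$ in $M$ and cofinal in $M\cap\gamma$. List the open dense subsets of $\bP_\gamma$ in $M$ as $O_k$, and the names in $M$ for antichains of $T$ as $\dot A_k$. We construct pairs $q_k,\dot p_k$ that satisfy the hypothesis of the claim at $\beta_k$, starting with $q,\dot p$.

Work in $V[G_{\beta_k}]$, where $q_k\in G_{\beta_k}$. Choose $p'\le p_k$ in $O_k\cap M$ with $p'\rs\beta_k\in G_{\beta_k}$. The set
\[
A=\{t\in T\mid\exists p''\le p'\ (p''\rs\beta_k\in G_{\beta_k}\text{ and }p''\Vdash t\in\dot A_k)\}
\]
belongs to $M[G_{\beta_k}]$. If $y\notin A$, let $p_{k+1}=p'$. Otherwise some $x<y$ is in $A$, and we let $p_{k+1}$ be a witness for $x$ in $M[G_{\beta_k}]\cap V=M$. In either case $y\notin A_k$ for every generic filter that extends $G_{\beta_k}$ and contains $p_{k+1}$. The induction hypothesis gives a good $q_{k+1}\in\bP_{\beta_{k+1}}$ with $q_{k+1}\rs\beta_k=q_k$ that forces $\dot p_{k+1}\rs\beta_{k+1}\in\dot G_{\beta_{k+1}}$.

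As in the proof for properness, $q'=\bigcup_kq_k$ forces every $\dot p_k$ into $\dot G_\gamma$. Hence it is good.
\end{proof}

Taking $\beta=0$ and $T=\w_1$ gives properness. Now suppose that $X\subseteq T$ is stationary and that $p$ forces it to be nonstationary. By Lemma \ref{existsgeneric}, choose $M$ containing $p$ and $X$, with an $M$-generic node $y\in X$. The claim gives a generic filter $G\ni p$ for which $y$ is $M[G]$-generic. This is impossible, since $X\in M[G]$ is nonstationary.
\end{proof}

We turn to alternative (I) of Lemma \ref{bound}. It requires no information about the candidates $\dot{\vec D}^\beta$ at $\delta$, and it leaves the guess $e^0_\delta$ completely free.

\begin{theorem}\label{tame}
If $\w_1\not\preceq\cY$, then every $\cY$-iteration $\bP_\gamma$ is tame and has the $\cc^+$-chain condition.
\end{theorem}

\begin{proof}
By induction, assume that $\gamma>0$ and that $\bP_\beta$ is tame for all $\beta<\gamma$. Given $p$ and any other parameter, Lemma \ref{existsgeneric} provides a suitable $M$ containing them such that $\delta$ is $(M,\cY)$-generic. Then $\delta$ is usable at every position, so there is a complete sequence that starts with $p$ and satisfies (I). Its lower bound lies in all open dense sets in $M$. It follows that $\bP_\gamma$ is $\w$-distributive, and that the conditions settled at every coordinate are dense.

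Suppose that $p$ forces $\dot B$ to be an uncountable subtree of $T\in V$, and that no extension of $p$ captures $\dot B$. Take $M$ as above with $\dot B\in M$. By Lemma \ref{safe}, case (B) of Lemma \ref{dichotomy} never occurs at a position whose condition extends $p$. While building the sequence we can therefore apply case (A) to each of the countably many $w\in T_\delta$. The lower bound forces $\dot B\cap T_\delta=\emptyset$, a contradiction. So $\bP_\gamma$ is tame.

There are only $\cc$ possible stems at each coordinate. By the $\Delta$-system lemma, among any $\cc^+$ conditions that are settled everywhere, two have the same stems on the intersection of their supports. Taking the union of their sets of promises at each coordinate gives a common extension.
\end{proof}

\begin{theorem}\label{guess}
Let $T$ be an $\w_1$-tree, and let $X\subseteq T$ satisfy $X\not\preceq\cY$. Every $\cY$-iteration of positive length forces that $\vec e^{\,0}$ guesses on $X$.
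\end{theorem}

\begin{proof}
By Remark \ref{basic} we have $\w_1\not\preceq\cY$, so all $\cY$-iterations are tame. Suppose that $p$ forces
\[
X\rs\bigl(E(\vec e^{\,0},\dot Z)\cap\dot C\bigr)\subseteq\nabla_{\xi<\w_1}\dot A_\xi,
\]
where $\dot Z$ names a subset of $\w_1$, $\dot C$ names a club, and each $\dot A_\xi$ names an antichain. Choose a suitable $M$ containing $p$, $\dot Z$, $\dot C$ and $(\dot A_\xi\mid\xi<\w_1)$, and an $(M,\cY)$-generic node $y\in X$. Both $y$ and $\delta$ are usable at every position.

Build a complete sequence that starts with $p$ and satisfies (I), applying Lemma \ref{moves}(d) to $y$ and each $\dot A_\xi$ with $\xi<\delta$. Every statement $\eta\in\dot Z$ with $\eta<\delta$ is decided along the sequence. Let $z$ be the set of those $\eta$ for which it is decided positively, and let $r$ be given by Lemma \ref{bound} for this $z$. Then $r$ forces that $\dot Z\cap\delta=z=e^0_\delta$, that $\delta\in\dot C$, and that $y\notin\dot A_\xi$ for all $\xi<\delta$. This contradicts $r\le p$.
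\end{proof}

\section{Proof of the main theorem and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\w_1\not\preceq\cY$. Let $\lambda=2^\cc$, so that $\lambda^\cc=\lambda$ and $\operatorname{cf}(\lambda)>\cc$. Discarding isomorphic copies, and adding the empty subset of $\w_1$, we may assume that $1\le|\cY|\le\lambda$.

Consider any $\cY$-iteration of length $\lambda$. The forcing $\bQ(Y,\vec D)$ has size at most $2^{\aleph_1}$. So, by induction and the chain condition, each $\bP_\beta$ has a dense subset of size at most $\lambda$, and there are at most $\lambda$ nice names over this subset for subsets of $\w_1$. The chain condition also implies that every subset of $\w_1$ in the final model appears at an intermediate stage. By the usual bookkeeping, we can therefore choose the iteration $\bP=\bP_\lambda$ so that each pair formed by a member of $\cY$ and a candidate of the final model is treated at some stage. By Theorems \ref{preserve} and \ref{tame}, $\bP$ is proper and $\w$-distributive, has the $\cc^+$-chain condition, and satisfies (1).

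Let $G$ be generic. By Remark \ref{generic} and Lemma \ref{levelwise}, diamond fails in $V[G]$ on every member of $\cY$. By Theorem \ref{zfc}, it fails on every $X\preceq\cY$.

Conversely, suppose that $X\subseteq T$ and $X\not\preceq\cY$ in $V[G]$. We may assume that the underlying set of $T$ is $\w_1$, so $T,X\in V[G_\beta]$ for some $\beta<\lambda$. By Remark \ref{basic}, $X\not\preceq\cY$ holds in $V[G_\beta]$. Since $\bP_\beta$ adds no countable sets of ordinals, the quotient $\bP/G_\beta$ is equivalent to the countable support iteration of the remaining forcings (see \cite[Section 5]{Ba}). This is a $\cY$-iteration in $V[G_\beta]$. Theorem \ref{guess}, applied there, shows that $\vec e^{\,\beta}$ guesses on $X$ in $V[G]$. This proves (2).

If $X\not\preceq\cY$ holds in $V$, then Theorem \ref{guess} gives diamond on $X$ in $V[G]$, so $X\not\preceq\cY$ still holds by (2). Together with Remark \ref{basic}, this proves (3).

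Finally, assume that $\w_1\preceq\cY$. In every extension that preserves $\w_1$, all sets $X$ satisfy $X\preceq\cY$. Let $\bP$ add $\aleph_2$ Cohen reals by finite partial functions. Then $\diam$ fails in the extension, which gives (2) and (3). For (1), as in Theorem \ref{preserve}, it suffices to see that an $M$-generic node $y$ is forced to be $M[\dot G]$-generic. Suppose that $q\Vdash y\in\dot A$, where $\dot A\in M$ names an antichain. The set of nodes forced into $\dot A$ by some extension of $q\cap M$ belongs to $M$ and contains $y$. So it contains some $x<y$, with a witness $q'\in M$. But $q'$ is compatible with $q$, a contradiction.
\end{proof}

The first consequence strengthens \cite[Theorem 6.1]{GL} in two respects: the trees are arbitrary, and diamond holds on every stationary subset of $\w_1$.

\begin{corollary}\label{allA}
There is a proper $\w$-distributive forcing extension in which:
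\begin{enumerate}
\item $\diam(E)$ holds for every stationary $E\subseteq\w_1$;
\item every nonspecial Aronszajn tree $T$ of the ground model is still a nonspecial Aronszajn tree, and $\diam_T$ fails.
\end{enumerate}
In particular, if $\mathsf{ZFC}$ is consistent, then \textup{(1)} does not imply that $\diam_T$ holds for all nonspecial Aronszajn trees.
\end{corollary}

\begin{proof}
Let $\cY$ be the set of Aronszajn trees with underlying set $\w_1$. By Lemma \ref{aronszajn}, $\w_1\not\preceq\cY$, and this remains true in the extension given by Theorem \ref{main}. Hence no member of $\cY$ acquires a cofinal branch. Now Lemma \ref{aronszajn} applies in the extension and yields (1). Nonspecial trees remain nonspecial, because a tree is nonspecial exactly when it is a stationary subset of itself \cite{To81}. This gives (2). For the last assertion, start from $L$, where there is a Suslin tree.
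\end{proof}

Clause (2) cannot be extended to the trees of the extension, since $\diam$ produces a Suslin tree $T$, and then $\diam_T$ holds \cite[Section 4]{GL}. The next corollary answers the third question in \cite[Section 7]{GL}.

\begin{corollary}\label{pairs}
For nonspecial $\w_1$-trees $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item $\diam_T+\neg\diam_S$ holds in some forcing extension that preserves $\w_1$;
\item $\diam_T+\neg\diam_S$ holds in a proper $\w$-distributive extension in which both trees are nonspecial;
\item $T\not\preceq S$.
\end{enumerate}
If $S$ is Hausdorff, then $T\preceq S$ if and only if there are a level-preserving map $h\colon T\to S$, a club $C$, and a map $\rho\colon T\rs C\to\w_1$ with $\rho(t)<\htt(t)$, such that $h$ is strictly increasing on each fiber of $\rho$.
\end{corollary}

\begin{proof}
Theorem \ref{zfc} and Remark \ref{basic} show that (1) implies (3). If (3) holds, then $\w_1\not\preceq S$, and Theorem \ref{main} for $\cY=\{S\}$ gives (2), which implies (1). The last assertion follows from Proposition \ref{hausdorff} and \eqref{gen}.
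\end{proof}

In the same way, Theorems \ref{zfc} and \ref{main} describe all the possible patterns.

\begin{corollary}
Let $\mathcal S$ be the set of all subsets of $\w_1$-trees with underlying set $\w_1$, and let $\cY\subseteq\mathcal S$. There is a forcing extension preserving $\w_1$ in which $\cY$ is exactly the set of members of $\mathcal S$ on which diamond fails if and only if $\cY$ contains every $X\in\mathcal S$ with $X\preceq\cY$. \qed
\end{corollary}

\section{Three questions on trees with uncountable levels}

In this section trees have height $\w_1$ and levels of any size, and $NS^T$ is defined by regressive maps as in the introduction. Let $\sigma\bQ$ be the tree of bounded, strictly increasing, well-ordered sequences of rationals. For a stationary $E\subseteq\w_1$, let $T(E)$ be the tree of closed bounded subsets of $\w_1$ contained in $E$, ordered by end-extension.

We use the following criterion from \cite[Section 3]{GL}. Suppose that the immediate successors of each $t\in T$ are divided into two classes $Q_t(0)$ and $Q_t(1)$. For $f\colon T\to2$, let $U_f$ consist of the nodes $t$ such that $t\rs(\alpha+1)\in Q_{t\rs\alpha}(f(t\rs\alpha))$ for all $\alpha<\htt(t)$. If every $U_f$ is nonspecial, then $\diam_T$ holds. The first two questions in \cite[Section 7]{GL} can be answered by combining this with the familiar closing-off arguments for these trees.

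\begin{proposition}
$\diam_{\sigma\bQ}$ holds, and so does $\diam_{T(E)}$ for every stationary $E$.
\end{proposition}

\begin{proof}
For $\sigma\bQ$, split the rationals into two dense sets and classify successors by their last term, as proposed in \cite{GL}. Let $A_k$ $(k<\w)$ be antichains of $U_f$. We choose $t_k\in U_f$ and rationals $q_k>\sup t_k$, starting from any such pair. If some $t\supseteq t_k$ in $A_k$ has $\sup t<q_k$, let $t'_k$ be such a node. Otherwise let $t'_k=t_k$. By density there are a proper extension $t_{k+1}\in U_f$ of $t'_k$ and a rational $q_{k+1}$ with $\sup t_{k+1}<q_{k+1}<q_k$. Then $t=\bigcup_kt_k$ belongs to $U_f$, and $\sup t<q_k$ for all $k$. If $t\in A_k$, then $t'_k\in A_k$ too, which is impossible. So $U_f$ is nonspecial.

For $T(E)$, split $E$ into two unbounded sets and classify successors by their maximum. Given antichains $A_k$ of $U_f$, take a suitable $M$ containing $f$ and each $A_k$, with $\delta\in E$. Choose an increasing sequence of nodes $t_k\in U_f\cap M$ with maxima cofinal in $\delta$, such that $t_{k+1}$ properly extends a member of $A_k$ whenever $t_k$ has an extension in $A_k$. Then $\bigcup_kt_k\cup\{\delta\}$ lies in $U_f$ and in no $A_k$.
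\end{proof}

The last question of \cite{GL} is whether every normal ideal on $\w_1$ has the form $NS_T=\{X\subseteq\w_1\mid T\rs X\in NS^T\}$. Recall that Rado's Conjecture is equivalent to the statement that every nonspecial tree has a nonspecial subset of size $\aleph_1$ \cite{To83}.

\begin{proposition}
If the nonstationary ideal on $\w_1$ is $\aleph_2$-saturated, then every proper normal ideal on $\w_1$ is $NS_T$ for some $T$. If Rado's Conjecture and $\diam$ hold, then some proper normal ideal is not of this form.
\end{proposition}

\begin{proof}
Under saturation, every proper normal ideal is $\{X\mid X\cap E\text{ is nonstationary}\}$ for some stationary $E$ \cite{BTW}. This ideal is $NS_{T(E)}$ (compare \cite{To81}). Indeed, let $C$ be a club of limit ordinals disjoint from $X\cap E$. A node of height $\alpha\in X\cap C$ has maximum above $\alpha$, and so does one of its predecessors. Sending the node to this predecessor is a regressive map, and each of its fibers meets only countably many levels. Conversely, let $X\cap E$ be stationary, and let $g$ be regressive on $T(E)\rs X$. Take a suitable $M\ni g$ with $\delta\in X\cap E$. The construction in the previous proof gives a node $t\subseteq\delta+1$ with $t\down\subseteq M$ that lies in no antichain in $M$. It has height $\delta$, and its fiber under $g$ belongs to $M$, so this fiber is not special.

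Now let $\vec D$ be a $\diam$-sequence. For $Z\subseteq\w_1$ put $E_Z=\{\alpha\mid\exists\xi<\alpha\ (Z\cap\alpha=(D_\alpha)_\xi)\}$. For $\emptyset\ne H\subsetneq\mathcal P(\w_1)$, let $I_H$ be the normal ideal generated by the sets $\w_1\setminus E_Z$ with $Z\in H$ and the sets $E_W$ with $W\notin H$. Given $Z_\xi\in H$ and $W_\xi\notin H$ $(\xi<\w_1)$, there are stationarily many $\alpha$ such that $(D_\alpha)_\xi=Z_\xi\cap\alpha\ne W_\eta\cap\alpha$ for all $\xi,\eta<\alpha$. So $I_H$ is proper. There are $2^{2^{\aleph_1}}$ such ideals, and no proper ideal contains two of them.

If $I_H=NS_T$, then $T$ is nonspecial. By Rado's Conjecture it has a nonspecial subtree $T'$ of size $\aleph_1$, and $I_H$ is contained in the proper ideal $NS_{T'}$. Up to isomorphism there are only $2^{\aleph_1}$ such trees $T'$, so this cannot happen for every $H$.
\end{proof}

Each hypothesis is consistent relative to a supercompact cardinal. For the first, see \cite{FMS}. The second holds after the L\'evy collapse of a supercompact cardinal to $\w_2$ \cite{To83}. So the question is independent of $\mathsf{ZFC}$, relative to large cardinals.

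\section{Open questions}

Countability of the levels is used both in Lemma \ref{levelwise} and in the construction of lower bounds, so the following is not covered by our method.

\begin{question}
Is there an analogue of Corollary \ref{pairs} for trees of height and size $\w_1$ with uncountable levels?
\end{question}

The negative half of the last proposition relies on a reflection principle.

\begin{question}
Is it consistent, relative to $\mathsf{ZFC}$ alone, that some proper normal ideal on $\w_1$ is not of the form $NS_T$?
\end{question}

\end{document}
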